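\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Foliations by small spheres of prescribed mean curvature]{Foliations by small spheres of prescribed\\ mean curvature: a first-order proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Enciso, Fern\'andez and Peralta-Salas states that, around a non-degenerate critical point of a positive function $f$ on a Riemannian manifold, there is a foliation by small spheres whose mean curvatures are constant multiples of $f$. We give a short proof. The spheres come from one application of the implicit function theorem to an equation expanded only to first order in the radius, so the curvature of the manifold never appears. A reflection symmetry then shows that they foliate. The proof needs one derivative fewer on $f$.
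\end{abstract}

\keywords{Prescribed mean curvature, foliation, implicit function theorem, Brouwer degree}
\subjclass[2020]{53A10, 53C42, 53C12, 58J05}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n+1\geq2$ with empty boundary, and let $f$ be a positive function on $M$. This note is about small embedded spheres in $M$ whose mean curvature is a constant multiple of $f$. By mean curvature we mean the sum of the principal curvatures, so that the unit sphere $\Sn\subset\R^{n+1}$ has mean curvature $n$.

For constant $f$, Ye~\cite{Ye} proved that such spheres foliate a punctured neighborhood of any non-degenerate critical point of the scalar curvature. Pacard and Xu~\cite{PX} constructed spheres without assuming non-degeneracy, and Smith~\cite{Smith} extended Ye's construction to prescribed curvatures of the form $r^{-1}(1+r^2h)$, with $h$ a function on $M$.

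For nonconstant $f$, the position of the spheres is decided by $f$ itself. In $\R^3$, Caldiroli~\cite{Caldiroli} found a curve of embedded spheres of mean curvature $\theta f$ that concentrate, as $\theta\to\infty$, at a given non-degenerate critical point of $f$. Motivated by work on overdetermined boundary problems~\cite{DEP}, Enciso, Fern\'andez and Peralta-Salas treated arbitrary manifolds and obtained a foliation. Their main result~\cite[Theorem~1.2]{EFP} is the case $m\geq3$ of the following theorem.

\begin{theorem}\label{T.main}
Let $m\geq2$ and $\alpha\in(0,1)$, and let $p$ be a non-degenerate critical point of a positive function $f\in C^{m,\alpha}(M)$. Then some punctured neighborhood of $p$ has a $C^{m,\alpha}$ foliation $\{S_r:0<r<\delta\}$ whose leaves are embedded spheres of class $C^{m+2,\alpha}$. The leaf $S_r$ has mean curvature $\overline c f/r$, where $\overline c=n/f(p)$. If $f$ is smooth, so is the foliation.
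\end{theorem}

The only earlier proof we know of is that of~\cite{EFP}. It expands the mean curvature and $f$ to second order in the radius, and solves an auxiliary equation involving the Ricci tensor and the Hessian of $f$. It then performs a Lyapunov--Schmidt reduction, applying the implicit function theorem at two different scales. Finally, it shows by a further expansion that the centers move by $O(r^2)$, and invokes Ye's argument for the foliation property.

None of these steps is needed here. On a perturbed geodesic sphere of center $\tau$ and radius $s$ we prescribe the mean curvature $nf/(sf(\tau))$, normalizing $f$ at the moving center rather than at $p$. The rescaled equation then holds at $s=0$ for \emph{every} $\tau$, so it can be divided by $s$. If the relative perturbation of the radius is $sv$, what remains at $s=0$ is
\[
(\Delta_{\Sn}+n)v+n\,\nabla\log f(\tau)\cdot x=0,\qquad x\in\Sn .
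\]
The linearization of this equation in the pair $(\tau,v)$ is invertible, which gives the center and the shape at once. The center is an even function of $s$. Hence the spheres are the images of concentric round spheres under a $C^1$ map whose differential at the origin is the identity, and so they foliate.

Several ingredients are borrowed. Rescaled graphs over geodesic spheres with a moving center are due to Ye~\cite{Ye}. Dividing by the parameter before applying the implicit function theorem is the device of Crandall and Rabinowitz~\cite{CR}; for the choice of the free constant, compare~\cite{DEP}. Metsch~\cite[Section~3.3]{Metsch}, discussing constant mean curvature and Willmore spheres, used changes of frame and negative radii to show that the center has zero initial velocity. Obtaining regularity from an auxiliary group parameter is Angenent's trick~\cite{Angenent}. The use of $W^{2,q}$ spaces for such problems is also known; see, for instance,~\cite{Nerz}. Our contribution is to combine these ideas so that a first-order computation suffices.

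The same computation gives, in a few more lines, the companion result~\cite[Theorem~1.3]{EFP}, again with $m\geq2$ in place of $m\geq3$.

\begin{theorem}\label{T.index}
Let $m\geq2$ and $\alpha\in(0,1)$, and let $p$ be an isolated critical point of a positive function $f\in C^{m,\alpha}(M)$ at which $\nabla f$ has nonzero index. Then for every small $r>0$ there is an embedded sphere near $p$, of class $C^{m+2,\alpha}$, with mean curvature $nf/(rf(p))$. It is smooth if $f$ is.
\end{theorem}

Section~\ref{S.prelim} sets up the equation and computes its first derivatives. Theorem~\ref{T.main} is proved in Section~\ref{S.main} and Theorem~\ref{T.index} in Section~\ref{S.index}. No result of the papers cited above is used in the proofs.

\section{Preliminaries}\label{S.prelim}

From now on $f\in C^{m,\alpha}(M)$ is positive and $m\geq2$. After dividing $f$ by a constant, we assume that $f(p)=1$. H\"older conditions are understood locally, repeated indices are summed, and $\B_\rho\subset\R^{n+1}$ is the open ball of radius $\rho$ about the origin.

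Fix $q\in(n,\infty)$, so that $W^{2,q}(\Sn)\subset C^{1,\gamma}(\Sn)$ with $\gamma=1-n/q$. Let $\K$ be the span of the coordinate functions $x^1,\dots,x^{n+1}$ on $\Sn$. We write $W^{2,q}_\perp$ and $L^q_\perp$ for the subspaces of $W^{2,q}(\Sn)$ and $L^q(\Sn)$ defined by the conditions $\int_{\Sn}vx^i=0$ for all $i$. Thus $L^q(\Sn)=\K\oplus L^q_\perp$. We use three textbook facts.

\begin{enumerate}
\item[(A)] \emph{Implicit function theorem.} Let $\Psi(\lambda,w)$ be a $C^1$ map between open subsets of Banach spaces. Near a zero at which $\partial_w\Psi$ is invertible, the zero set of $\Psi$ is the graph of a $C^1$ function $w(\lambda)$. If $\Psi$ is $C^{k,\alpha}$ with $k\geq1$, so is this function.
\item[(B)] \emph{Fredholm alternative.} The operator $\Delta_{\Sn}+n$ has kernel $\K$ and is an isomorphism $W^{2,q}_\perp\to L^q_\perp$.
\item[(C)] \emph{Elliptic regularity}~\cite[Theorem~9.19]{GT}. If a second order linear elliptic equation has coefficients and right hand side in $C^{k,\beta}$, with $k\geq0$ and $0<\beta<1$, then its $W^{2,q}$ solutions are $C^{k+2,\beta}$.
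\end{enumerate}

We identify a neighborhood of $p$ with a neighborhood of $0\in\R^{n+1}$ by normal coordinates at $p$. Let $e_1,\dots,e_{n+1}$ be the orthonormal frame obtained from the coordinate fields by the Gram--Schmidt process. For small $\tau,y\in\R^{n+1}$, set
\[
\varphi_\tau(y):=\exp_\tau\big(y^ie_i(\tau)\big).
\]
This is a normal chart centered at $\tau$, and it depends smoothly on $\tau$. If $g^\tau_{ij}$ are the coefficients of $g$ in this chart, then
\begin{equation}\label{E.normal}
\varphi_0(y)=y,\qquad \varphi_\tau(0)=\tau,\qquad g^\tau_{ij}(0)=\delta_{ij},\qquad \partial_kg^\tau_{ij}(0)=0 .
\end{equation}

Let $s$ be a small real number of either sign, and let $u\in W^{2,q}(\Sn)$ satisfy $\max|u|<1$. We denote by $H[s,\tau,u](x)$ the mean curvature of the radial graph $x\mapsto(1+u(x))x$ with respect to the metric
\[
\overline g_{s,\tau}:=g^\tau_{ij}(sy)\,dy^idy^j\qquad\text{on }\B_2 .
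\]
We also set
\begin{equation}\label{E.N}
X[s,\tau,u](x):=\varphi_\tau\big(s(1+u(x))x\big),\qquad
N(s,\tau,u):=H[s,\tau,u]-\frac{n}{f(\tau)}\,f\circ X[s,\tau,u].
\end{equation}
For $s>0$, the pullback of $g$ by $y\mapsto\varphi_\tau(sy)$ is $s^2\overline g_{s,\tau}$. So $X[s,\tau,u]$ embeds $\Sn$ in $M$ with mean curvature $H[s,\tau,u]/s$, and
\begin{equation}\label{E.meaning}
N(s,\tau,u)=0\quad\Longleftrightarrow\quad X[s,\tau,u]\text{ has mean curvature }\frac{nf}{r},\text{ where } r=sf(\tau).
\end{equation}

For $R\in O(n+1)$, let $N_R$ be defined like $N$, but from the charts $\varphi_\tau\circ R$. Then
\begin{equation}\label{E.sym}
N_R(s,\tau,u\circ R)=N(s,\tau,u)\circ R,\qquad N_{-I}(s,\tau,u)=N(-s,\tau,u).
\end{equation}
The first identity holds because the rescaled metric of the new chart is $R^*\overline g_{s,\tau}$, and $R$ carries the graph of $u\circ R$ to the graph of $u$. The second is immediate from the definitions.

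\begin{lemma}\label{L.reg}
The map $(R,s,\tau,u)\mapsto N_R(s,\tau,u)\in L^q(\Sn)$ is of class $C^{m,\alpha}$. If $N(s,\tau,u)=0$, then $u\in C^{m+2,\alpha}(\Sn)$.
\end{lemma}

\begin{proof}
The mean curvature of a radial graph has the form $a^{ij}\nabla_{ij}u+b$. Here $a^{ij}$ and $b$ are smooth functions of $(R,s,\tau,x,u,\nabla u)$, and $(a^{ij})$ is negative definite. If $\psi$ is a $C^{m,\alpha}$ function of finitely many variables, then $Y\mapsto\psi\circ Y$ is a $C^{m,\alpha}$ map between spaces of continuous functions on $\Sn$: by Taylor's formula, its $k$-th derivative is given pointwise by $(D^k\psi)\circ Y$. We apply this to $a^{ij}$, to $b$ and to the last term of~\eqref{E.N}. Since the inclusion $W^{2,q}\subset C^1$ and the product $C^0\times L^q\to L^q$ are bounded, the first assertion follows.

If $N(s,\tau,u)=0$, then $u$ solves the linear equation $a^{ij}\nabla_{ij}u=nf(X)/f(\tau)-b$, whose coefficients and right hand side are $C^{0,\gamma}$. By~(C), $u\in C^{2,\gamma}\subset C^{1,\alpha}$. Whenever $u\in C^{k+1,\alpha}$ with $0\leq k\leq m$, these data are $C^{k,\alpha}$, and (C) gives $u\in C^{k+2,\alpha}$. The second assertion follows by induction.
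\end{proof}

The next lemma contains the only geometric computation that we need. Set
\[
V(\tau):=\frac1{f(\tau)}\big(e_1f(\tau),\dots,e_{n+1}f(\tau)\big).
\]

\begin{lemma}\label{L.first}
For every small $\tau$,
\[
N(0,\tau,0)=0,\qquad \partial_sN(0,\tau,0)=-n\,V(\tau)\cdot x,\qquad \partial_uN(0,\tau,0)=-(\Delta_{\Sn}+n).
\]
\end{lemma}

\begin{proof}
By~\eqref{E.normal}, $\overline g_{s,\tau}$ differs from the Euclidean metric by $O(s^2)$ in $C^1(\B_2)$. Hence $H[s,\tau,0]=n+O(s^2)$, and $\partial_uH[0,\tau,0]$ is the linearized mean curvature operator of the Euclidean unit sphere, which is $-(\Delta_{\Sn}+n)$. As for the other term, $X[0,\tau,u]\equiv\tau$ for all $u$, and $\partial_sX[0,\tau,0](x)=x^ie_i(\tau)$.
\end{proof}

\section{Non-degenerate critical points: proof of Theorem~\ref{T.main}}\label{S.main}

For $(s,\tau,v)$ near the origin of $\R\times\R^{n+1}\times W^{2,q}_\perp$ and $s\neq0$, define
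\[
\Phi(s,\tau,v):=\frac1s\,N(s,\tau,sv)=\int_0^1\Big(\partial_sN(ts,\tau,tsv)+\partial_uN(ts,\tau,tsv)\,v\Big)\,dt .
\]
The two expressions agree because $N(0,\tau,0)=0$. By Lemma~\ref{L.reg}, the integral extends $\Phi$ across $s=0$ as a $C^{m-1,\alpha}$ map into $L^q(\Sn)$. In particular $\Phi$ is $C^1$. By Lemma~\ref{L.first},
\begin{equation}\label{E.limit}
\Phi(0,\tau,v)=-(\Delta_{\Sn}+n)v-n\,V(\tau)\cdot x .
\end{equation}
In the rest of this section, $p$ is a non-degenerate critical point of $f$.

\begin{lemma}\label{L.curve}
Near the origin, the zero set of $\Phi$ is the graph of a $C^1$ curve $s\mapsto(\overline\tau(s),\overline v(s))$, $|s|<\eps$, along which $\partial_{(\tau,v)}\Phi$ is invertible. Moreover, $\overline v(0)=0$ and $\overline\tau(0)=\overline\tau'(0)=0$.
\end{lemma}

\begin{proof}
We have $V(0)=0$, and $A:=DV(0)$ is the Hessian matrix of $f$ at $p$. By~\eqref{E.limit}, $\Phi(0,0,0)=0$ and
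\[
\partial_{(\tau,v)}\Phi(0,0,0)\,(\xi,w)=-n\,A\xi\cdot x-(\Delta_{\Sn}+n)w .
\]
The first term maps $\R^{n+1}$ isomorphically onto $\K$, because $A$ is invertible. The second maps $W^{2,q}_\perp$ isomorphically onto $L^q_\perp$, by~(B). So (A) provides the curve, and the derivative stays invertible along it if $\eps$ is small.

Now let $s\neq0$ and put $w(x):=-\overline v(s)(-x)$, so that $w\in W^{2,q}_\perp$. By~\eqref{E.sym} with $R=-I$,
\[
N(-s,\overline\tau(s),-sw)=N(s,\overline\tau(s),s\overline v(s))\circ(-I)=0 .
\]
Thus $(-s,\overline\tau(s),w)$ is a zero of $\Phi$. For small $s$ it is close to the origin, so it lies on the graph. Therefore $\overline\tau(-s)=\overline\tau(s)$, and $\overline\tau'(0)=0$.
\end{proof}

\begin{lemma}\label{L.joint}
The functions $\overline\tau(s)$ and $\overline v(s)(x)$ are of class $C^{m,\alpha}$ in $(s,x)\in(0,\eps)\times\Sn$.
\end{lemma}

\begin{proof}
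For $s>0$, the map $\Phi_R(s,\tau,v):=N_R(s,\tau,sv)/s$ is $C^{m,\alpha}$ in $(R,s,\tau,v)$, by Lemma~\ref{L.reg}. By~\eqref{E.sym} and Lemma~\ref{L.curve}, the pair $(\overline\tau(s),\overline v(s)\circ R)$ is a zero of $\Phi_R(s,\cdot,\cdot)$ at which the derivative is invertible. This pair depends continuously on $(s,R)$, since $O(n+1)$ acts continuously on $W^{2,q}_\perp$. It therefore agrees locally with the implicit function given by~(A), and so it is $C^{m,\alpha}$ in $(s,R)$. Evaluating at a fixed $x_0\in\Sn$, we see that $\overline v(s)(Rx_0)$ is $C^{m,\alpha}$ in $(s,R)$. The lemma follows because $R\mapsto Rx_0$ is a submersion onto $\Sn$.
\end{proof}

We can now prove Theorem~\ref{T.main} in the following more precise form.

\begin{theorem}\label{T.precise}
If $\eps$ is small enough, the formula
\[
P(sx):=X[s,\overline\tau(s),s\overline v(s)](x),\qquad 0\leq s<\eps,\quad x\in\Sn,
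\]
defines a $C^1$ diffeomorphism of $\B_\eps$ onto a neighborhood of $p=P(0)$, and $r(s):=sf(\overline\tau(s))$ is a $C^1$ diffeomorphism of $[0,\eps)$ onto an interval $[0,\delta)$. Away from the origin, both are $C^{m,\alpha}$ diffeomorphisms, and they are smooth if $f$ is. For $0<s<\eps$, the sphere $S_{r}:=P(\partial\B_s)$, with $r=r(s)$, is of class $C^{m+2,\alpha}$ and has mean curvature $nf/r$.
\end{theorem}

\begin{proof}
We can write
\[
P(z)=\varphi_{\overline\tau(|z|)}\big(z+h(z)\big),\qquad\text{where}\quad h(sx):=s^2\,\overline v(s)(x)\,x .
\]
As $\overline v$ is a $C^1$ curve in $C^1(\Sn)$, the map $h$ is $C^1$ away from the origin, with $h(z)=O(|z|^2)$ and $Dh(z)=O(|z|)$. So $h$ is $C^1$ on $\B_\eps$, and it vanishes at the origin together with its differential. The same is true of $z\mapsto\overline\tau(|z|)$, because $\overline\tau(0)=\overline\tau'(0)=0$. Since $\varphi_0$ is the identity, $P$ is $C^1$, with $P(0)=0$ and $DP(0)=I$. Likewise $r(s)$ is $C^1$, with $r(0)=0$ and $r'(0)=f(p)=1$. The first assertion now follows from the inverse function theorem.

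By Lemma~\ref{L.joint}, both maps are $C^{m,\alpha}$ away from the origin, and hence so are their inverses. If $f$ is smooth, that lemma applies for every $m$ with the same $\eps$. The last assertion follows from Lemma~\ref{L.reg} and~\eqref{E.meaning}.
\end{proof}

\begin{remark}
Since $\overline v(0)=0$, the graph function $s\overline v(s)$ is $O(s^2)$ in $W^{2,q}$. If $m\geq3$, then $\overline\tau$ is $C^2$, so $\overline\tau(s)=O(s^2)$. These are the orders found in~\cite{EFP}. If $f$ is smooth, then $\Phi_R$ is smooth across $s=0$, and the proof of Lemma~\ref{L.joint} shows that $\overline\tau(s)$ and $\overline v(s)(x)$ are too. Lemma~\ref{L.curve} also contains a local uniqueness statement for the leaves. We do not revisit the separate uniqueness result~\cite[Theorem~3.5]{EFP}.
\end{remark}

\begin{remark}
Equation~\eqref{E.N} differs from the equation in the arXiv version of~\cite{EFP} in two respects. First, it evaluates $f$ on the perturbed sphere, as the geometric problem requires, and not on the underlying geodesic sphere. Second, its denominator is $f(\tau)$. With $f(p)$ in that place, the equation would not hold at $s=0$, $u=0$ when $f(\tau)\neq f(p)$, and dividing by a power of $s$ would produce a singular term.
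\end{remark}

\begin{remark}
In~\cite[Theorem~3.4]{EFP} the leaves are written as graphs over geodesic spheres of radius $r$, and the graph function divided by $r^2$ is said to be $C^{m,\alpha}$ in $r$ up to $r=0$. This is not part of Theorem~\ref{T.main}, and it fails for finite $m$. Take $M=\R^{n+1}$ and $f(y)=1+|y|^2+|y|^{m+\alpha}$. By rotational symmetry and local uniqueness, the leaves are the round spheres $|y|=\rho$, with $r=\rho(1+\rho^2+\rho^{m+\alpha})$. The quotient in question is
\[
\frac{1-\rho/r}{r^2}=\frac{1+\rho^{m-2+\alpha}}{(1+\rho^2+\rho^{m+\alpha})^3},
\]
which is not $C^{m-1}$ at $r=0$.
\end{remark}

\section{Critical points of nonzero index: proof of Theorem~\ref{T.index}}\label{S.index}

As in~\cite{EFP}, we now locate the center by means of the Brouwer degree. Note that the definition of $\Phi$ and formula~\eqref{E.limit} made no use of non-degeneracy.

\begin{proof}[Proof of Theorem~\ref{T.index}]
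Let $\Pi$ be the projection of $L^q(\Sn)=\K\oplus L^q_\perp$ onto $\K\cong\R^{n+1}$. By~\eqref{E.limit}, we have $(I-\Pi)\Phi(0,\tau,v)=-(\Delta_{\Sn}+n)v$. So (A) and (B) give a $C^1$ solution $v(s,\tau)$ of $(I-\Pi)\Phi=0$, defined for $(s,\tau)$ near $(0,0)$. Fix a small $\rho>0$ such that $0$ is the only critical point of $f$ in $\overline{\B}_\rho$. For $\tau\in\overline{\B}_\rho$ and small $r\geq0$, set
\[
G(r,\tau):=\Pi\,\Phi\big(s,\tau,v(s,\tau)\big),\qquad\text{where } s=r/f(\tau).
\]
This map is continuous, and $G(0,\cdot)=-nV$ by~\eqref{E.limit}. The entries of $V$ are the components of $\nabla f/f$ in the frame $\{e_i\}$. Hence $\deg(G(0,\cdot),\B_\rho,0)$ equals the index of $\nabla f$ at $p$ up to sign, and it is nonzero.

For small $r$, the map $G(r,\cdot)$ has no zero on $\partial\B_\rho$. By homotopy invariance it has nonzero degree, so it vanishes at some $\tau\in\B_\rho$. For this $\tau$ and $s=r/f(\tau)>0$, we get $N(s,\tau,sv(s,\tau))=0$. The theorem follows from~\eqref{E.meaning} and Lemma~\ref{L.reg}.
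\end{proof}

\end{document}
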